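\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\hq}{/\!/}

\title{Twisted Morava K-theory and the Whitehead towers\\ of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sati and Yarosh showed that, at the prime 2, the canonical twist does not change the Morava K-homology of the higher connective covers of the stable orthogonal and unitary groups and of their classifying spaces. We prove that on every simply connected stage of the Whitehead tower of every compact Lie group, every twist of Morava K-theory by a class of degree $n+2$ is null-homotopic, at all primes and all heights $n\geq 2$. We prove the same for the 4-connected stages of the tower of the classifying space, leaving open only groups with a factor $E_8$ or $\op{Spin}(k)$, $k\geq 15$, at the prime 2. On the classifying space of a simple simply connected group, a twist is trivial exactly when the $p$-part of the Dynkin index divides its level.
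\end{abstract}

\tableofcontents

\section{Introduction}

A cohomology class on a space can be used in two ways. It can be killed, which gives a covering of the space in a generalized sense, or it can be used to twist a cohomology theory. In this paper we compare the two for Morava K-theory and the connective covers of Lie groups.

\medskip
Fix a prime $p$ and a height $n\geq1$. Let $\KK$ be the 2-periodic Morava K-theory $K_n$; when $p=2$ we also allow $\KK=K(n)$. Sati and Westerland \cite{SW} constructed a universal twist $u\colon K(\Z,n+2)\to BGL_1\KK$, and with it twisted homology groups $\KK_*(Y;H)$ for every class $H\in H^{n+2}(Y;\Z)$. We call $H$ \emph{invisible} if $u\circ H$ is null-homotopic. There is then a Thom isomorphism
\[
\KK_*(Y;H)\cong\KK_*(Y),
\]
and likewise in cohomology and for every space mapping to $Y$. We write $X\cov m$ for the $(m-1)$-connected cover of $X$, and $BG\cov m$ for $(BG)\cov m$.

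\medskip
The first computations for such covers are due to Sati and Yarosh \cite{SY}. Their untwisting theorem \cite[Theorem 2]{SY} gives the above isomorphism for the higher covers of $\op O$, $\op U$, $B\op O$ and $B\op U$ at $p=2$, when $H$ is the class defining the next stage of the tower. So it treats one twist, at one height, on each space. It rests on the exact sequences of Ravenel, Wilson and Yagita \cite{RWY} and of Kitchloo, Laures and Wilson \cite{KLW} for the spaces in the connective K-theory spectra. At the end of \cite{SY} it is asked what happens for other twists, and for the unstable groups, where Bott periodicity is not available and the homotopy groups are unknown. For the groups we answer both questions.

\begin{theorem}[Untwisting for Lie groups]\label{thm:G}
Let $G$ be a compact Lie group or one of $\op O$, $\op U$, $\op{Sp}$. For every prime $p$, every $n\geq2$ and every $m\geq2$, every class $H\in H^{n+2}(G\cov m;\Z)$ is invisible. In particular,
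\[
\KK_*(G\cov m;H)\cong \KK_*(G\cov m).
\]
\end{theorem}

Neither bound can be lowered (Remark \ref{rem:sharp}). At height one there are no twists for $m\geq4$, and for $m=2,3$ one is in the setting of twisted K-theory of Lie groups, studied in \cite{Do}\cite{Kh}.

\begin{theorem}[Untwisting for classifying spaces]\label{thm:BG}
Let $G$ be a compact Lie group or one of $\op O$, $\op U$, $\op{Sp}$. If $p=2$, assume that $G$ has no simple factor locally isomorphic to $E_8$ or to $\op{Spin}(k)$ with $15\leq k<\infty$. Then for every $n\geq1$ and every $m\geq5$, every class $H\in H^{n+2}(BG\cov m;\Z)$ is invisible.
\end{theorem}

We do not know whether the assumption at $p=2$ is needed; Remark \ref{rem:open} says where it is used. The twists by mod $2^j$ classes in \cite{SY} are restrictions of integral twists along the Bockstein, so both theorems apply to them too. The proofs also reduce the computation of the twisted groups to the untwisted homology of a single space (Corollary \ref{cor:formula}).

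\medskip
The bound $m\geq5$ reflects an exception found in \cite{SY}, namely $K(2)_*(B\op{Spin};\frac12p_1)=0$. To describe its unstable form, let $G$ be compact, simple and simply connected, and let $\lambda$ generate $H^4(BG;\Z)\cong\Z$. The second Chern classes of the representations of $G$ generate the subgroup $d_G\Z\lambda$, where $d_G$ is the \emph{Dynkin index}. It is the least common multiple of the coroot integers, and has the following values (see \cite{LS}).
\[
\begin{array}{c|ccccc}
G&\op{SU}(k),\ \op{Sp}(k)&\op{Spin}(k\geq7),\ G_2&F_4,\ E_6&E_7&E_8\\ \hline
d_G&1&2&6&12&60
\end{array}
\]

\begin{theorem}[Level twists and non-vanishing]\label{thm:level}\leavevmode

\noindent{\bf (i)} Let $G$ be compact, simple and simply connected, and let $n=2$. The class $\ell\lambda$ is invisible if and only if the $p$-part of $d_G$ divides $\ell$.

\noindent{\bf (ii)} For every compact Lie group $G$, all $p$ and $n$, all $m\geq4$ and all $H$, we have $\KK_*(BG\cov m;H)\neq0$.
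\end{theorem}

Our method is to show that each Eilenberg--MacLane fiber in the upper part of the Whitehead tower injects in $K(n)$-homology. Triviality of a twist descends along such fibrations, and every cohomology class dies far enough up the tower. For the stable groups the injectivity goes back to \cite{RWY}\cite{KLW}. For compact groups we deduce it from the even cell structures of $\Omega G$, $G/T$ and $BT$, where $T$ is a maximal torus. No knowledge of the higher homotopy groups of $G$ is required.

\medskip
The paper is organized as follows. Sections \ref{sec:twists} and \ref{sec:known} recall the twists and the computations that we quote. Sections \ref{sec:LH}, \ref{sec:loop} and \ref{sec:parity} provide three tools: descent, an exactness property for loop spaces, and a parity argument. We prove Theorem \ref{thm:G} in Sections \ref{sec:covers} and \ref{sec:groups}, Theorem \ref{thm:BG} in Section \ref{sec:BG}, and Theorem \ref{thm:level} in Section \ref{sec:level}.

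\section{Morava K-theory, its twists, and fibrations}

Spaces are pointed and connected, and fiber products and colimits are taken in the homotopical sense. We write $P_qX$ for the $q$th Postnikov section. A graded group is \emph{even} if it vanishes in odd degrees.

\subsection{Twisted Morava K-theory}\label{sec:twists}

Let $E$ be Morava E-theory of height $n$, so that $K_n=E/\mathfrak m$. We use the following from \cite{SW}. The twist $u$ of $K_n$ is the reduction of an infinite loop map, given by a map of spectra
\[
\omega\colon\Sigma^{n+1}H\Z\longrightarrow gl_1E .
\]
The looping of $u$ is the class $1+y\in K_n^0K(\Z,n+1)=\F_{p^n}[[y]]$, and is an algebra homomorphism on homology. The twists by $K(\Z,n+2)$ form a copy of $\Z_p$ generated by $u$. At $p=2$ the twist of $K_n$ is obtained from that of $K(n)$ by extension of scalars.

The map $u\circ H$ classifies a bundle of free right $\KK$-modules of rank one over $Y$, and $\KK_*(Y;H)$ is the homotopy of its colimit. We will need bundles of any rank.

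\begin{lemma}[Triviality of bundles]\label{lem:triv}
Let $R$ be $K(n)$ or $K_n$, and let $\M$ be a bundle of left or right $R$-modules over $X$ with fiber $M$.

\noindent{\bf (i)} $\M$ is trivial if and only if $\pi_*M\to\pi_*\op{colim}_X\M$ is injective.

\noindent{\bf (ii)} If $X$ is simply connected and $H_*(X;\F_p)$ and $\pi_*M$ are even, then $\M$ is trivial.
\end{lemma}

\begin{proof}
(i) Since $R_*$ is a graded field, injectivity gives an $R$-linear retraction $\op{colim}\M\to M$. Its adjoint maps $\M$ to the constant bundle and is an equivalence at the base point, hence everywhere. The converse is clear. (ii) The spectral sequence $H_*(X;\pi_*M)\Rightarrow\pi_*\op{colim}\M$ collapses.
\end{proof}

By (i), invisibility at $p=2$ is the same for $K(n)$ and for $K_n$.

\subsection{Computations in Morava K-theory}\label{sec:known}

\begin{theorem}[{\cite{RW}, and \cite[Appendix]{JW} for $p=2$}]\label{thm:RW}\leavevmode

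\noindent{\bf (i)} For $\pi$ finitely generated and $j\geq2$, $K(n)_*K(\pi,j)$ is even. The space $K(\pi,j)$ is $K(n)$-acyclic if $j>n+1$, or if $\pi$ is finite and $j>n$.

\noindent{\bf (ii)} For $1\leq t\leq n$, the Hopf algebras $K(n)_*K(\Z/p^a,t)$ and $K(n)_*K(\Z,t+1)$ are unions of finite Hopf algebras whose composition factors have dimension $p$. Each factor is generated by a primitive of degree $2(p^{i_1}+\dots+p^{i_t})$ modulo $2(p^n-1)$, with $0\leq i_1<\dots<i_t<n$.

\noindent{\bf (iii)} The algebra $K(n)_*K(\Z/p^a,n)$ is generated by the image of $K(n)_*B(\Z/p^a)^n$ under the cup product map. The Bockstein identifies $K_n^0K(\Z/p^a,n)$ with $\F_{p^n}[y]/(y^{p^a})$.
\end{theorem}

The degrees in (ii) are different for different $t$, and a nontrivial map of these Hopf algebras would produce a common composition factor. This gives an observation of Hopkins, Ravenel and Wilson \cite{HRW}: for finitely generated $\pi,\pi'$ and $2\leq j\leq i-2$,
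\begin{equation}\label{eq:nomaps}
\text{every Hopf algebra map } K(n)_*K(\pi,j)\to K(n)_*K(\pi',i)\text{ is trivial.}
\end{equation}
The next result will be used only for the stable space $B\op O$ at $p=2$.

\begin{theorem}[{\cite[Theorem 1.3]{KLW}}]\label{thm:KLW}
For $p=2$ and $q\geq8$, the fiber of $B\op O\cov{q+1}\to B\op O\cov q$ injects in $K(n)$-homology.
\end{theorem}

Finally, if the $K_n$-cohomology of a space is even, then $E$-cohomology surjects onto it. This is the Bockstein argument of \cite[Proposition 8.4]{HS}, which applies equally to twisted cohomology.

\subsection{Leray--Hirsch fibrations and descent}\label{sec:LH}

\begin{definition}
A fibration $F\to Y\to X$ is \emph{Leray--Hirsch} if $K(n)_*F\to K(n)_*Y$ is injective. A 3-connected space $X$ has a \emph{split tower} if all the fibrations
\[
K(\pi_qX,q-1)\longrightarrow X\cov{q+1}\longrightarrow X\cov q,\qquad q\geq4,
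\]
are Leray--Hirsch.
\end{definition}

By Lemma \ref{lem:triv}, a fibration is Leray--Hirsch exactly when the bundle $x\mapsto R\wedge (F_x)_+$ is trivial. In that case
\begin{equation}\label{eq:LH}
K(n)_*Y\cong K(n)_*X\otimes_{K(n)_*}K(n)_*F
\end{equation}
as $K(n)_*X$-comodules. In particular, for a fibration of loop spaces, $K(n)_*F$ is then the Hopf kernel of $K(n)_*Y\to K(n)_*X$. Pullbacks and finite products of Leray--Hirsch fibrations are Leray--Hirsch.

\begin{lemma}[Descent]\label{lem:descent}
Let $f\colon Y\to X$ be Leray--Hirsch, and let $\M$ be a bundle of right $R$-modules over $X$. If $f^*\M$ is trivial, so is $\M$.
\end{lemma}

\begin{proof}
Trivialize $x\mapsto R\wedge (F_x)_+$ as a bundle of left $R$-modules, by an equivalence which is the identity at the base point. Then
\[
\op{colim}_Yf^*\M\simeq\op{colim}_{x\in X}\M_x\wedge_R\big(R\wedge(F_x)_+\big)\simeq(\op{colim}_X\M)\wedge F_+ .
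\]
The inclusion of the fiber $M$ on the left becomes the composite $M\to\op{colim}_X\M\to(\op{colim}_X\M)\wedge F_+$. It is injective on homotopy, so its first factor is too. Apply Lemma \ref{lem:triv}(i).
\end{proof}

\begin{corollary}\label{cor:split}
If $X$ has a split tower, then every $H\in H^{n+2}(X\cov m;\Z)$ is invisible, for all $m$.
\end{corollary}

\begin{proof}
The class vanishes on $X\cov q$ for $q\geq\max(m,n+3)$. Descend one stage at a time.
\end{proof}

\subsection{Fibrations of loop spaces}\label{sec:loop}

The following is a form of Bousfield's exactness theorem for Morava K-theory \cite{Bo}; compare \cite[Theorem 4.2]{KLW}. We need it for loop spaces which are not homotopy commutative, so we give a proof.

\begin{proposition}[Exactness]\label{prop:exact}
Let $F\to Y\to B$ be a fibration of connected loop spaces and loop maps, with $B$ simply connected. Suppose that $K(n)_*\Omega B$ and $K(n)_*F$ are even, and let $I$ be the image of $K(n)_*\Omega B\to K(n)_*F$. Then the Hopf quotient $K(n)_*F\hq I$ injects into $K(n)_*Y$.
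\end{proposition}

\begin{proof}
Put $A=K(n)_*\Omega B$. The \v Cech nerve of $F\to Y$ is a simplicial loop space with realization $Y$. Since $F=Y\times_B*$, its $s$th term is the product loop space $F\times(\Omega B)^s$. The face maps are loop maps, so $I$ is central. We obtain the bar spectral sequence of Hopf algebras
\[
E^2_s=\op{Tor}^A_s(K(n)_*F,K(n)_*)\Longrightarrow K(n)_*Y,\qquad E^2_0=C:=K(n)_*F\hq I .
\]
We must show that no differential hits $C$. All internal degrees are even, so $d^r=0$ for even $r$. For the same reason the non-commutativity of $K(n)$ at $p=2$, which is expressed by an operation of odd degree, does not appear on any page. From now on we set $v_n=1$ and grade only by filtration.

Let $J$ be the Hopf kernel of $A\to I$. These Hopf algebras are irreducible, and so are free over their Hopf subalgebras \cite{Rad}. Change of rings shows that multiplication gives an isomorphism of Hopf algebras
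\[
C\otimes\op{Tor}^J(\F_p,\F_p)\cong E^2 .
\]
We now dualize. Vector spaces become linearly compact, bases are topological, and tensor and symmetric products are completed. Thus $E_2=C^\vee\otimes R_2$ with $R_2=\op{Ext}_J(\F_p,\F_p)$. Let $V$ be the space of primitives of degree 2 in $R_2$.

\smallskip
\emph{Claim.} For each $r\geq2$ we have $E_r=C^\vee\otimes R_r$ as Hopf algebras, where $R_r$ has a Hopf subalgebra
\[
S_r=\op{Sym}(V_\infty)\otimes\bigotimes_{i\geq1,\ 2p^i\leq r}\op{Sym}(V_i)/(v^{p^i}:v\in V_i),\qquad V=V_\infty\oplus\bigoplus_i V_i,
\]
and is free over $S_r$ on the square-free monomials in a basis of its degree one part $R^1_r$.

\smallskip
For $r=2$, suppose first that $J$ is finitely generated. Its completion at the augmentation ideal is a tensor product of algebras $\F_p[[x]]$ and $\F_p[x]/(x^{p^e})$ \cite[III, \S3]{DG}. Their Ext algebras are $\Lambda(\xi)$ and $\Lambda(\xi)\otimes\F_p[\eta]$, with $\xi$ and $\eta$ primitive of degrees 1 and 2, except that $\xi^2=\eta$ when $p^e=2$. So there is a natural short exact sequence of Hopf algebras $\op{Sym}(V)\to R_2\to\Lambda(R_2^1)$. In general $J$ is the union of its finitely generated Hopf subalgebras, and the sequence passes to the limit. This proves the claim for $r=2$.

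Assume the claim for an odd $r\geq3$. The quotient $R_r\hq S_r$ is exterior on classes of degree one. So the primitives of $R_r$ of degree at least 2 lie in $S_r$, and are the elements $v^{p^a}$ with $v\in V$. In particular there are none of degree $r$. Dually, $E^r_r$ is spanned by products of two classes of filtration less than $r$, on which $d^r$ vanishes. Hence $d^r$ does not hit $C$, that is, $d_r(C^\vee)=0$.

The differential $d_r$ preserves primitives, so $d_r(V)=0$ by parity. On $R_r^1$ it is zero unless $r+1=2p^a$. In that case $d_r(\xi)=\varphi(\xi)^{p^a}$ for a linear map $\varphi\colon R^1_r\to V_\infty$, because the other summands of $V$ have already been truncated at smaller exponents. Let $V_a$ be the image of $\varphi$, and let $R'$ be the subalgebra generated by $S_r$ and $\ker\varphi$. Then $(R_r,d_r)$ is the Koszul complex over $R'$ on the $p^a$th powers of a basis of $V_a$. Since $R'$ is free over $\op{Sym}(V_a)$, its homology is $R_{r+1}=R'/(v^{p^a}:v\in V_a)$. This has the required form. The claim follows, and with it $E^\infty_0=C$.
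\end{proof}

For homotopy commutative H-spaces the next result is due to \cite{HRW}.

\begin{corollary}[Postnikov loop spaces]\label{cor:post}
Let $F$ be a 2-connected loop space with finitely many nonzero homotopy groups, all finitely generated. Then $K(n)_*F$ is even, and $K(n)_*F\cov c\to K(n)_*F$ is injective for all $c$.
\end{corollary}

\begin{proof}
We show by downward induction on $c\geq3$ that $F\cov{c+1}\to F\cov c\to K(\pi_cF,c)$ is Leray--Hirsch. Evenness then follows at each stage from \eqref{eq:LH}. For $i>c$ we know that $K(n)_*F\cov{i+1}$ is the Hopf kernel of $K(n)_*F\cov i\to K(n)_*K(\pi_iF,i)$. By \eqref{eq:nomaps}, the map $K(n)_*K(\pi_cF,c-1)\to K(n)_*F\cov{c+1}$ therefore factors through $K(n)_*F\cov i$ for every $i>c$, and so is trivial. Apply Proposition \ref{prop:exact}.
\end{proof}

\subsection{A parity argument}\label{sec:parity}

Call a bounded below spectrum \emph{pure} if it has a cell structure in which all dimensions have the same parity. A spectrum has \emph{length at most $\ell$} if it has a filtration with $\ell$ pure quotients. The following is an instance of the ghost lemma (see \cite{Ch}).

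\begin{lemma}\label{lem:ghost}
Let $D_\ell\to\dots\to D_0$ be spectra whose homotopy lies alternately in even and in odd degrees, starting with either. If $Z$ has length at most $\ell$, every map $Z\to D_\ell$ becomes null in $D_0$.
\end{lemma}

\begin{proof}
Take a cofiber sequence $Z'\to Z\to Z''$ with $Z'$ pure and $Z''$ of length at most $\ell-1$. One of $[Z',D_\ell]$ and $[Z',D_{\ell-1}]$ is zero, so $Z\to D_{\ell-1}$ factors through $Z''$. Now use induction.
\end{proof}

For $0\leq j\leq n-1$, let $E^{(j)}$ be the $p$-completion of the localization $L_jE$, and let $C_j$ be the fiber of $E\to E^{(j)}$. The $E_\infty$-ring $E^{(j)}$ is local with respect to $K(1)\vee\dots\vee K(j)$, and $E^{(0)}=0$. The fiber of $E\to L_jE$ has homotopy $E_*/(p^\infty,v_1^\infty,\dots,v_j^\infty)$, shifted down by $j+1$ \cite{Rav}. These groups are divisible, so $p$-completion replaces them by their Tate modules, one degree higher. We obtain a tower
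\begin{equation}\label{eq:tower}
C_{n-1}\to\dots\to C_1\to C_0=E,\qquad \pi_iC_j=0\ \text{ for } i\not\equiv j \bmod 2 .
\end{equation}

\begin{proposition}[Spectra of small length]\label{prop:parity}\leavevmode

\noindent{\bf (i)} Suppose that $\Sigma^\infty W_+$ has length at most 2, that $F$ is $K(1)$- and $K(2)$-acyclic, and that $K(n)_*F$ is even. Then every map $W\to F$ is zero on reduced $K(n)$-homology.

\noindent{\bf (ii)} Let $n\geq2$ and $H\in H^{n+2}(Y;\Z)$. If $H\colon\Sigma^\infty Y_+\to\Sigma^{n+2}H\Z_{(p)}$ factors through a spectrum of length at most $n-1$, then $H$ is invisible.
\end{proposition}

\begin{proof}
(i) We may assume $n\geq3$. A reduced class in $K_n^*F$ lifts to $E^*F$. It vanishes in $E^{(2)}$-cohomology, so it lifts further to $C_2^*F$. Its pullback to $E^*W$ is zero by Lemma \ref{lem:ghost} and \eqref{eq:tower}. Dualize.

(ii) The composite of $\omega$ with $gl_1E\to gl_1E^{(n-1)}$ is adjoint to an $E_\infty$-map $\Sigma^\infty K(\Z,n+1)_+\to E^{(n-1)}$. Such a map is unique up to homotopy, because $K(\Z,n+1)$ is $K(j)$-acyclic for $1\leq j<n$. So the composite is null. Let $D_j$ be the connected cover of the fiber of $gl_1E\to gl_1E^{(j)}$. Then $\pi_iD_j\cong\pi_iC_j$ for $i\geq1$, and $\omega$ factors as
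\[
\Sigma^{n+1}H\Z\to\Sigma^{n+1}H\Z_{(p)}\to D_{n-1}\to\dots\to D_0\to gl_1E .
\]
Lemma \ref{lem:ghost} shows that $\Sigma\omega\circ H$ is null.
\end{proof}

\section{Computations for Lie groups and their classifying spaces}

If $G$ is compact, then $G\cov2$ is equivalent to a product of simple simply connected groups, and $BG\cov4$ is the classifying space of this product. For $\op O$, $\op U$, $\op{Sp}$ we get $\op{Spin}$, $\op{SU}$, $\op{Sp}$. So we assume from now on that $G$ is simply connected. Since split towers are preserved by products, they can be established one simple factor at a time.

\subsection{Twisted Morava homology of connective covers of $G$}\label{sec:covers}

\begin{theorem}[The tower of a Lie group]\label{thm:Gsplit}
The space $G\cov4$ has a split tower, for all $p$ and $n$.
\end{theorem}

\begin{proof}
Let $G$ be simple or stable. Then $\pi_2G=0$, $\pi_3G=\Z$, the group $\pi_4G$ is finite, and $\Omega G$ has only even cells by Bott \cite{Bott}. Fix $q\geq4$ and put $F=\Omega P_qG$ and $F'=F\cov3$. We have fibrations of loop spaces
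\[
F\to G\cov{q+1}\to G,\qquad\qquad F'\to F\to\CP^\infty .
\]
By Corollary \ref{cor:post}, $K(n)_*F'$ is even. By Lemma \ref{lem:triv}(ii) the second fibration is Leray--Hirsch. Hence $K(n)_*F$ is even, and $K(n)_*F'$ is the Hopf kernel of its map to $K(n)_*\CP^\infty$. Proposition \ref{prop:exact} applies to the first fibration, so $K(n)_*F\hq I$ injects into $K(n)_*G\cov{q+1}$, where $I$ is the image of $K(n)_*\Omega G$.

We claim that $K(n)_*F'\to K(n)_*F\hq I$ is injective. The spaces $\Omega G$, $F$ and $F'$ are double loop spaces with even homology, so we may work in the abelian category of bicommutative Hopf algebras. The kernel in question is $I\cap K(n)_*F'$. This is the image of the Hopf kernel $N$ of $K(n)_*\Omega G\to K(n)_*\CP^\infty$.

Let $W=\Omega(G\cov4)$, the circle bundle classified by $\Omega G\to\CP^\infty$. Cap product with its Euler class annihilates $N$, so by the Gysin sequence $N$ lies in the image of $K(n)_*W$. The map $W\to\Omega G\to F$ factors through $F'$. The Gysin cofiber sequence shows that $\Sigma^\infty W_+$ has length at most 2. The space $F'$ is 2-connected with finite $\pi_3$, so it is $K(1)$- and $K(2)$-acyclic by Theorem \ref{thm:RW}(i). By Proposition \ref{prop:parity}(i), $W\to F'$ is zero on reduced homology. So $N$ has trivial image, which proves the claim.

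The inclusion of the fiber of $G\cov{q+1}\to G\cov q$ is the composite $F'\cov{q-1}\to F'\to G\cov{q+1}$. The first map is injective in $K(n)$-homology by Corollary \ref{cor:post}, and the second by the claim.
\end{proof}

With Corollary \ref{cor:split}, this proves Theorem \ref{thm:G} for $m\geq4$.

\subsection{Twisted Morava homology of simply connected groups}\label{sec:groups}

The cases $m=2,3$ concern $G$ itself. Descent is not available here, since $G\cov4\to G$ is not Leray--Hirsch. We use the flag manifold instead. Let $T$ be a maximal torus, of rank $r$.

\begin{theorem}[\cite{Kac}]\label{thm:Kac}
Let $G$ be compact and connected.

\noindent{\bf (i)} The kernel of $H^*(BT;\F_p)\to H^*(G/T;\F_p)$ is generated by a homogeneous regular sequence $f_1,\dots,f_r$, and $H^*(G/T;\F_p)$ is free over the image.

\noindent{\bf (ii)} The quotient $A(G)$ of $H^*(G/T;\F_p)$ by the ideal generated by the image of $H^2(BT;\F_p)$ injects into $H^*(G;\F_p)$.
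\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:G} for $m=2,3$]
The criterion of Lemma \ref{lem:triv}(i) passes to increasing unions, so we may assume that $G$ is compact. If $n=2$ there is nothing to prove, since $H^4(G;\Z)=0$. Let $n\geq3$.

The bundle $G\to G/T$ is the fiber product of the circle bundles of line bundles $L_1,\dots,L_r$. Smashing the fiberwise cofiber sequences $S(L_i)_+\to S^0\to S^{L_i}$ presents $\Sigma^\infty G_+$ as the total fiber of a cube of Thom spectra $(G/T)^{L_S}$, where $S\subset\{1,\dots,r\}$ and $L_S=\bigoplus_{i\in S}L_i$. Replacing the terms with $|S|>s$ by zero gives a tower
\[
\Sigma^\infty G_+=Z_r\to\dots\to Z_0\to Z_{-1}=0,\qquad \op{fib}(Z_s\to Z_{s-1})=\bigvee_{|S|=s}\Sigma^{-s}(G/T)^{L_S}.
\]
As $G/T$ has only even cells, $Z_s$ has length at most $s+1$.

The first page of the spectral sequence of this tower in $\Z_{(p)}$-cohomology is a Koszul complex, whose $s$th homology is $\op{Tor}_s^{H^*BT}(H^*(G/T),\Z_{(p)})$. Because $G$ is simply connected, $H^2(BT)\cong H^2(G/T)$, so each $f_i$ has degree at least 4. By Theorem \ref{thm:Kac}(i), the $s$th homology of the mod $p$ Koszul complex vanishes in internal degrees below $4s$, that is, in total degrees below $3s$. The complex is free and of finite type, so the same holds over $\Z_{(p)}$.

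Hence every class in $H^{n+2}(G;\Z_{(p)})$ comes from some $Z_s$ with $s\leq\lfloor(n+2)/3\rfloor$. For $n\geq3$ we have $\lfloor(n+2)/3\rfloor+1\leq n-1$, and Proposition \ref{prop:parity}(ii) applies.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Theorem \ref{thm:G} fails for $n=1$: the homology of $S^3$ twisted by the generator is zero \cite{Kh}\cite{SY}. It also fails for $m=1$. Take $p=n=2$, the group $\op{SO}(5)^3$, and the integral Bockstein $H$ of the product $x_1x_2x_3$ of the three classes of degree one. Then $Q_1H=\sum x_i^4x_j^2x_k\neq0$, where the sum is over the orderings of $\{1,2,3\}$. So the unit supports a differential in the twisted Atiyah--Hirzebruch spectral sequence \cite[Theorem 5.1]{SW}, and there is no Thom class.
\end{remark}

\subsection{Twisted Morava homology of connective covers of $BG$}\label{sec:BG}

For compact $G$ and $q\geq4$, put $Y_q=BG\cov q$ and $Y_q^T=BT\times_{BG}Y_q$. The map $Y_q^T\to Y_q$ is a bundle with fiber $G/T$. The parity argument in the next lemma is of the kind used in \cite{RWY}.

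\begin{lemma}[The tower over the torus]\label{lem:torus}
For all $q\geq4$, the fibration $Y^T_{q+1}\to Y_q^T$ is Leray--Hirsch, and $K(n)_*Y_q^T$ is even.
\end{lemma}

\begin{proof}
The fiber of $Y^T_{q+1}\to BT$ is the 2-connected loop space $F=\Omega P_qBG$. By Corollary \ref{cor:post} and Lemma \ref{lem:triv}(ii) this fibration is Leray--Hirsch, and evenness follows from \eqref{eq:LH}. The fiber of $Y^T_{q+1}\to Y^T_q$ is $F\cov{q-1}$, whose homology injects into that of $F$ by Corollary \ref{cor:post}.
\end{proof}

To descend from $Y_q^T$ to $Y_q$ we need generators for the algebra $A(G)\subset H^*(G;\F_p)$. The following table lists the simple simply connected compact groups with $p$-torsion, other than $E_8$ and $\op{Spin}(k\geq15)$ at $p=2$. It is taken from \cite{Kac}, with the Steenrod operations from \cite{MT}. Here $x_3$ is the reduction of a generator of $H^3(G;\Z)$, and at $p=2$ we put $x_5=Sq^2x_3$ and $x_9=Sq^4x_5$.
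\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
p&G&\text{generators of }A(G)\\ \hline
2&G_2,\ F_4,\ E_6,\ \op{Spin}(k)\text{ for }7\leq k\leq10&x_3^2\\
2&\op{Spin}(k)\text{ for }11\leq k\leq14&x_3^2,\ x_5^2\\
2&E_7&x_3^2,\ x_5^2,\ x_9^2\\
3&F_4,\ E_6,\ E_7&\beta P^1x_3\\
3&E_8&\beta P^1x_3,\ P^3\beta P^1x_3\\
5&E_8&\beta P^1x_3
\end{array}
\end{equation}
In each row the first generator is $\pm Q_1x_3$, and the others are obtained from it by Steenrod operations.

\begin{lemma}[The flag bundle]\label{lem:flag}
For $(G,p)$ in table \eqref{eq:table}, the fibration $G/T\to Y_5^T\to Y_5$ is Leray--Hirsch.
\end{lemma}

\begin{proof}
The space $Y_5^T$ is the fiber of $\lambda\colon BT\to K(\Z,4)$. Since $BT$ has only even cells, $\lambda$ lifts to $BP\cov1^4(BT)$. The cofiber sequence $\Sigma^{2p-2}BP\cov1\to BP\cov1\to H\Z_{(p)}$ then gives a class in $BP\cov1^{2p+2}(Y_5^T)$. Its restriction to the fiber $K(\Z,3)$ of $Y_5^T\to BT$ is the connecting map, which reduces mod $p$ to a unit multiple of $Q_1\iota_3$. By Wilson's splitting theorem \cite{Wi}, $BP^{2p+2}(-)\to BP\cov1^{2p+2}(-)$ is onto for all spaces, so the class lifts to $BP$. (On $K(\Z,3)$ such a lift is one of the classes studied in \cite{Ta}.)

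The map $G/T\to Y_5^T$ lies over $BT$, and the induced map of fibers $G\to K(\Z,3)$ is a generator. Thus the image of $BP^*(Y_5^T)\to H^*(G;\F_p)$ contains $Q_1x_3$. This image is a subring closed under Steenrod operations, so by the table it is $A(G)$. The image of $BP^*(Y^T_5)$ in $H^*(G/T;\F_p)$ therefore surjects onto $A(G)$. It also contains the classes from $BT$, so by induction on degree it is all of $H^*(G/T;\F_p)$.

Since $G/T$ is a finite complex with even cells, Nakayama's lemma shows that $BP^*(Y_5^T)\to BP^*(G/T)$ is onto. Hence so is $K(n)^*(Y_5^T)\to K(n)^*(G/T)$. Dualize.
\end{proof}

\begin{theorem}[The tower of a classifying space]\label{thm:BGsplit}
Under the hypotheses of Theorem \ref{thm:BG}, the space $BG\cov5$ has a split tower. If $H_*(G;\Z)$ has no $p$-torsion, then so does $BG$.
\end{theorem}

\begin{proof}
Let $G$ be simple or stable. If it has no $p$-torsion, then $H_*(BG;\F_p)$ is even, and the proof of Lemma \ref{lem:torus} applies with $BG$ in place of $BT$. For the stable group $\op{Spin}$ at $p=2$, use Theorem \ref{thm:KLW}. The remaining cases are those of table \eqref{eq:table}. For $q\geq5$, the fibration $Y_q^T\to Y_q$ is Leray--Hirsch, being a pullback of the one in Lemma \ref{lem:flag}. The bundle of $K(n)$-modules associated with $Y_{q+1}\to Y_q$ becomes trivial over $Y_q^T$ by Lemma \ref{lem:torus}. So it is trivial by Lemma \ref{lem:descent}.
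\end{proof}

Theorem \ref{thm:BG} now follows from Corollary \ref{cor:split}. Applying \eqref{eq:LH} at each stage also gives the twisted groups.

\begin{corollary}[The twisted homology groups]\label{cor:formula}
Let $X$ be one of the spaces shown to have a split tower in Theorems \ref{thm:Gsplit} and \ref{thm:BGsplit}. For every $m\geq 4$ and every $H\in H^{n+2}(X\cov m;\Z)$ there is an isomorphism of $\KK_*$-modules
\[
\KK_*(X\cov m;H)\cong\KK_*(X)\otimes\bigotimes_{4\leq q<m}\KK_*K(\pi_qX,q-1).
\]
\end{corollary}

\begin{example}[Covers of $B\op{SU}(2)$]
For every $m\geq4$ and every $H$,
\[
\KK_*(B\op{SU}(2)\cov m;H)\cong\KK_*(\mathbb HP^\infty)\otimes\bigotimes_{3\leq j\leq m-2}\KK_*K(\pi_jS^3,j).
\]
\end{example}

It matters that the twist comes from a cohomology class. Hui and Luecke \cite{HL} have shown that $K(3)_*MO\cov m=0$ at $p=2$ for all $m\geq8$, so the twist of $K(3)$ by the $J$-homomorphism is nontrivial on every $B\op O\cov m$.

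\subsection{Level twists and non-vanishing}\label{sec:level}

\begin{proof}[Proof of Theorem \ref{thm:level}]
(i) Let $p^e$ be the $p$-part of $d_G$. If $p^e$ divides $\ell$, then $c\ell\lambda$ is the second Chern class of a virtual representation, for some $c$ prime to $p$. So $u\circ\ell\lambda=u^{1/c}\circ c\ell\lambda$ factors through $B\op{SU}$. Every twist on $B\op{SU}$ is trivial by Lemma \ref{lem:triv}(ii).

Suppose that $p^e$ does not divide $\ell$. Borel, Friedman and Morgan \cite[Theorems 1.4.1 and 1.8.1]{BFM} show that, for each divisor of a coroot integer, $G$ has a commuting triple whose Chern--Simons invariant in $\mathbb R/\Z$ has that order, and that the invariant is locally constant. Choose a triple with invariant of order $p^e$. Moving it inside the closed abelian subgroup that it generates, we may assume that it comes from a homomorphism $\rho\colon C^3\to G$ with $C$ finite cyclic. Up to sign, the invariant is the value of
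\[
\rho^*\lambda\in H^4(BC^3;\Z)\cong H^3(BC^3;\Q/\Z)
\]
on the standard 3-torus. Raising the three elements to a power prime to $p$, we may assume that $C=\Z/p^a$.

Pull $\ell\lambda$ back to $BC^2\times S^1$ and write it as $H_0+t\times\sigma$, where $\sigma$ generates $H^1(S^1;\Z)$. The group $H^3(BC^2;\Z)$ is cyclic of order $p^a$, generated by $\beta(\iota_1\iota_2)$. Since $\ell$ times the invariant is nonzero, $t=b\,\beta(\iota_1\iota_2)$ with $p^a\nmid b$.

If $\ell\lambda$ were invisible, then $H_0+t\times\sigma$ and its restriction $H_0$ would be. Sums of classes correspond to tensor products of bundles of $E$-modules, so $t\times\sigma$ would be invisible as well. The monodromy of the corresponding bundle around $S^1$ is the unit $t^*(1+y)\in K_2^0(BC^2)$, which would then equal 1. But this unit is the pullback of $(1+y)^b\in K_2^0K(C,2)$ along the cup product map. By Theorem \ref{thm:RW}(iii), $(1+y)^b$ and $1$ are different algebra homomorphisms on the homology of $K(C,2)$, and so they differ on the image of the homology of $BC^2$. This is a contradiction.

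\smallskip
(ii) By Lemmas \ref{lem:torus} and \ref{lem:descent}, the pullback of $H$ to $Y_m^T$ is invisible, and $K_n^*(Y_m^T;H)$ is even. So a Thom class lifts to $U\in E^0(Y_m^T;H)$. The Becker--Gottlieb transfer \cite{BG} for $Y_m^T\to Y_m$ is a fiberwise stable map, so it is defined with twisted coefficients. The transfer of $U$ restricts at the base point to a unit times the Euler characteristic of $G/T$. This is the order of the Weyl group, which is nonzero in $E^0$. Thus $E^*(Y_m;H)\neq0$. As $E$ is $K(n)$-local, it follows that $\KK_*(Y_m;H)\neq0$.
\end{proof}

\begin{remark}[The remaining cases]\label{rem:open}
The assumption at $p=2$ in Theorem \ref{thm:BG} is used only in Lemma \ref{lem:flag}. For $\op{Spin}(k)$ with $k\geq15$ the algebra $A(G)$ has a generator $x_7^2$, and for $E_8$ it has a generator $x_{15}^2$, which are not obtained from $x_3^2$ by Steenrod operations. Theorem \ref{thm:level}(ii) does apply to these groups. Moreover, all classes in $H^{n+2}(B\op{Spin}(k)\cov m;\Z)$ with $m\geq5$ and $n+2<k$ are invisible, because they are pulled back from $B\op O\cov m$. Whether Theorem \ref{thm:BG} holds for these groups at all heights is left open.
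\end{remark}

\end{document}
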